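\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\YB}{{\rm Y}_{d,n}^{\mathtt B}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\U}{\mathsf{u}}
\newcommand{\V}{\mathsf{v}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Zd}{\mathbb{Z}/d\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{{\rm tr}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wri}{wr}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[All Markov traces on the framization of type $\mathtt B$]{All Markov traces on the framization of the Hecke algebra of type $\mathtt B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

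\begin{abstract}
We determine all Markov traces on the Flores--Juyumaya--Lambropoulou framization of the Hecke algebra of type $\mathtt B$, and on the affine and cyclotomic Yokonuma--Hecke algebras, over any commutative ring and for all values of the parameters. We then compare the invariants of classical links in the solid torus coming from this framization with those coming from the cyclotomic algebra of level two. They are equivalent on knots, the former are strictly weaker on links with two components, and they are incomparable from three components on.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Jones \cite{Jo} obtained the Homflypt polynomial from a Markov trace on the Hecke algebras of type $\mathtt A$. His method extends to the Hecke algebras of type $\mathtt B$, which give invariants of links in the solid torus \cite{GL,La}. It also extends to the Yokonuma--Hecke algebras, which give invariants of framed links once the parameters of Juyumaya's trace \cite{Ju} solve the ${\rm E}$--system \cite{JL}.

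\smallbreak
These two extensions have been combined in two ways. Chlouveraki and Poulain d'Andecy \cite{CP} studied the affine and cyclotomic Yokonuma--Hecke algebras $\Y(d,m,n)$. Flores, Juyumaya and Lambropoulou \cite{FJL} introduced an algebra $\YB$ in which the framings also enter the quadratic relation of the loop generator. Their main result \cite[Theorem 3]{FJL} constructs a Markov trace on $\YB$ for each choice of parameters $z,x_1,\dots,x_{d-1},y_0,\dots,y_{d-1}$. When the parameters solve the ${\rm E}$--system and a further ${\rm F}$--system, the trace gives a link invariant $\X_S^{\mathtt B}$. Their paper ends by leaving open how $\X_S^{\mathtt B}$ compares with the invariant $\Gamma_2$ obtained from $\Y(d,2,n)$.

\smallbreak
The traces of \cite{CP,FJL} obey multiplicative rules which a Markov trace need not obey. Classifications without such rules are known in special cases. Geck and Lambropoulou \cite[Theorem 4.3]{GL} treated the Hecke algebra of type $\mathtt B$, for traces compatible with the inclusions of the tower. Jacon and Poulain d'Andecy \cite{JP} treated the Yokonuma--Hecke algebra of type $\mathtt A$, for traces satisfying both stabilization rules. For the affine Hecke algebra, traces of the latter kind are the linear forms on the skein module of the solid torus, which was computed in \cite{HK,Tu}. Poulain d'Andecy \cite{Po} constructed a large family of them on the affine Yokonuma--Hecke algebras, and remarked that a full description did not seem to be known even for the Ariki--Koike algebras. Traces satisfying only the positive stabilization rule were classified in \cite{PTW} for the Hecke algebras of type $\mathtt A$ and the BMW algebras; the Yokonuma--Hecke case is suggested there as a further problem.

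\smallbreak
Our first purpose is to solve the classification problem for all Hecke and Yokonuma--Hecke algebras just mentioned, and for $\YB$, with no restriction on the ground ring or the parameters. We allow arbitrary relations on the first strand, and we assume only the trace property and positive stabilization. Let $A$ be the algebra on one strand. Theorem \ref{main} says that
\[
\{\text{Markov traces with values in } M\}\;\cong\;{\rm Hom}\Big(\bigoplus_{k\geq 1}\Sym^k A,\;M\Big).
\]
In particular, the Markov traces on $\YB$ which are compatible with the inclusions are the linear forms on the polynomial ring in $x_1,\dots,x_{d-1},y_0,\dots,y_{d-1}$. Those of \cite{FJL} are evaluations at points, and the case $d=1$ is the theorem of Geck and Lambropoulou. Theorem \ref{twosided} adds that a Markov trace satisfies the negative stabilization rule exactly when its linear form vanishes on the ideal of the ${\rm E}$-- and ${\rm F}$--systems.

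\smallbreak
Our second purpose is to settle the comparison left open in \cite{FJL}. Theorem \ref{compare} shows that the invariants $\X^{\mathtt B}_S$ and the invariants $\Gamma_2$ distinguish the same classical knots, that the latter are strictly stronger on classical links with two components, and that neither family determines the other on links with any larger number of components. The basic examples are explicit closed braids on three strands, and they are checked by hand.

\smallbreak
Section 1 fixes the notation. Section 2 contains some relations and a linear basis. In Section 3 we construct a Markov trace with values in the symmetric algebra of $A$ and prove that it is universal. Section 4 deals with negative stabilization. In Section 5 we express the resulting invariants through sublinks, and in Section 6 we carry out the comparison.

\section{Notation and background}

The following conventions hold throughout.
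\begin{enumerate}
\item[--] $d$ is a positive integer and $\omega=e^{2\pi i/d}$. Sums over $s$ run over $\Zd$.
\item[--] $R$ is a commutative ring, $\kappa$ and $z$ are arbitrary elements of $R$, and $\zeta:=d\kappa$.
\item[--] A product of submodules of an algebra is the span of the products of their elements.
\item[--] Braid words are read from left to right, and strands are numbered by their initial positions.
\end{enumerate}

\subsection{\it Framed braids of type $\mathtt B$}
The braid group $\widetilde W_n$ of type $\mathtt B$ is generated by the usual braid generators $\sigma_1,\dots,\sigma_{n-1}$ and a loop generator $\rho_1$, which commutes with $\sigma_1\rho_1\sigma_1$ and with $\sigma_i$ for $i>1$. Put
\[
\rho_k:=\sigma_{k-1}\cdots\sigma_1\rho_1\sigma_1^{-1}\cdots\sigma_{k-1}^{-1},
\]
and let $\wri(\beta)$ be the exponent sum of the $\sigma_i$ in $\beta$. Every oriented link in the solid torus $ST$ is a closure $\widehat\beta$. Two closures are isotopic if and only if the braids are related by conjugations and the moves $\beta\leftrightarrow\beta\sigma_n^{\pm1}$, $\beta\in\widetilde W_n$; see \cite{La}.

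The group $\mathcal F^{\mathtt B}_{d,n}=(\Zd)^n\rtimes\widetilde W_n$ has in addition commuting generators $t_1,\dots,t_n$ of order $d$. They commute with $\rho_1$, and $t_j\sigma_i=\sigma_it_{s_i(j)}$, where $s_i=(i,i+1)$.

\subsection{\it The algebras}
Write $t=t_1$ and $b=\rho_1$, so that $R[\mathcal F^{\mathtt B}_{d,1}]=R[t,b^{\pm1}]/(t^d-1)$. Fix any ideal $\mathfrak a$ of this commutative algebra and let $A$ be the quotient.

\begin{definition}
The algebra $\Y_n=\Y_n(A)$ is the quotient of $R[\mathcal F^{\mathtt B}_{d,n}]$ by the two--sided ideal generated by $\mathfrak a$ and the elements
\[
\sigma_i-\sigma_i^{-1}-c_i,\qquad\text{where}\quad c_i:=\kappa\sum_s t_i^st_{i+1}^{-s}\quad(1\le i<n).
\]
We denote the images of $\sigma_i$ and $\rho_k$ by $g_i$ and $b_k$. Thus $\Y_1=A$, and we put $\Y_0=R$.
\end{definition}

The natural maps $\Y_n\to\Y_{n+1}$ are omitted from the notation; we do not assume that they are injective. Note that $t_{n+1}$ commutes with $\Y_n$ and that $g_n$ commutes with $\Y_{n-1}$.

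If $R$ is a $\mathbb C$--algebra, then $c_i=\zeta e_i$ with $e_i=\frac1d\sum_st_i^st_{i+1}^{-s}$, and we have the orthogonal idempotents
\[
\pi_a:=\frac1d\sum_s\omega^{-as}t^s\qquad(a\in\Zd).
\]
Taking $\zeta=\U-\U^{-1}$ gives the following algebras.
\begin{enumerate}
\item[--] For $\mathfrak a=(b^2-1-(\V-\V^{-1})\pi_0b)$, the algebra $\YB$ of \cite{FJL}.
\item[--] For $\mathfrak a=((b-v_1)\cdots(b-v_m))$, the cyclotomic algebra $\Y(d,m,n)$ of \cite{CP}. This is the Yokonuma--Hecke algebra if $m=1$ and the Ariki--Koike algebra if $d=1$.
\item[--] For $\mathfrak a=0$, the affine algebra $\Y(d,\infty,n)$.
\end{enumerate}
Cyclotomic relations whose coefficients involve the framings also appear in \cite{RS}. The only structural fact we import is that $\Y(d,\infty,n)$ is a free $\mathbb C[\U^{\pm1}]$--module \cite[Section 4]{CP}.

\subsection{\it Markov traces}

\begin{definition}
Let $M$ be an $R$--module. A \emph{Markov trace} with parameter $z$ and values in $M$ is a family $\tau=(\tau_n)_{n\ge1}$ of linear maps $\tau_n:\Y_n\to M$ such that, for all $n\geq 1$ and $x,y\in\Y_n$,
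\[
\tau_n(xy)=\tau_n(yx)\qquad\text{and}\qquad\tau_{n+1}(xg_n)=z\,\tau_n(x).
\]
It is \emph{compatible} if moreover $\tau_{n+1}(x)=\tau_n(x)$. It is \emph{two--sided}, with second parameter $z'\in R$, if moreover $\tau_{n+1}(xg_n^{-1})=z'\tau_n(x)$.
\end{definition}

We omit the index $n$ when it is clear. Every Markov trace satisfies
\begin{equation}\label{contract}
\tau_{n+1}(xg_ny)=z\,\tau_n(xy)\qquad(x,y\in\Y_n).
\end{equation}

\section{Relations and a linear basis}

This section describes $\Y_{n+1}$ as a bimodule over $\Y_n$. For $f\in A$ put
\[
f^{(k)}:=g_{k-1}\cdots g_1\,f\,g_1^{-1}\cdots g_{k-1}^{-1}.
\]
The map $f\mapsto f^{(k)}$ is an algebra homomorphism sending $t$ to $t_k$ and $b$ to $b_k$. For $n\ge1$ put
\[
N_n:=\Big\{\sum_i x_ig_ny_i\;;\;x_i,y_i\in\Y_n,\ \sum_ix_iy_i=0\text{ in }\Y_n\Big\}.
\]
This is a $\Y_n$--subbimodule of $\Y_{n+1}$. By \eqref{contract}, every Markov trace vanishes on it.

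\subsection{}
We begin with two identities in $\Y_2$, where we write $g=g_1$ and $c=c_1$. Since $gbg$ commutes with $A$, we have
\begin{equation}\label{conj}
b\,f^{(2)}=g^{-1}(gbg)fg^{-1}=g^{-1}fg\,b .
\end{equation}
As $g^{-1}=g-c$ gives $g^{-1}fg-gfg^{-1}=gfc-cfg$, it follows that
\begin{equation}\label{comm}
f^{(2)}b-bf^{(2)}=(cfg-gfc)\,b=\kappa\sum_s\big(t^{s}f\,g\,t^{-s}b-t^{s}g\,ft^{-s}b\big).
\end{equation}

\begin{lemma}\label{exchange}
For $y\in\Y_n$ and $f\in A$, the following elements lie in $N_n$:
\begin{enumerate}
\item[(i)] $g_n^{-1}yg_n-g_nyg_n^{-1}$,
\item[(ii)] $f^{(n+1)}y-yf^{(n+1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element in (i) is $g_nyc_n-c_nyg_n$, and
\begin{equation}\label{gyc}
g_nyc_n=\kappa\sum_st_n^{-s}\,g_n\,yt_n^s,\qquad c_nyg_n=\kappa\sum_st_n^{-s}y\,g_n\,t_n^s .
\end{equation}
This proves (i).

The elements $y$ satisfying (ii) form a subalgebra which is closed under taking inverses. It contains $t_1,\dots,t_n$ and $g_1,\dots,g_{n-1}$, which commute with $f^{(n+1)}$. For $y=b$, conjugate \eqref{comm} by $g_n\cdots g_2$. This fixes $A$, sends $f^{(2)}$ to $f^{(n+1)}$, and sends $g_1$ to
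\begin{equation}\label{band}
g_n\cdots g_2\,g_1\,g_2^{-1}\cdots g_n^{-1}=g_1^{-1}\cdots g_{n-1}^{-1}\,g_n\,g_{n-1}\cdots g_1 .
\end{equation}
Hence the right side of \eqref{comm} is sent into $N_n$.
\end{proof}

\begin{lemma}\label{span}
For $n\ge1$ we have $\Y_{n+1}=\Y_ng_n\Y_n+\Y_nA^{(n+1)}$.
\end{lemma}

\begin{proof}
The right side contains $1$. It is stable under right multiplication by $t_{n+1}$ and, by Lemma \ref{exchange}(ii), by $\Y_n$. It remains to multiply by $g_n$. We have $f^{(n+1)}g_n=g_nf^{(n)}$. For $y\in\Y_n$ we have $g_nyg_n=g_nyg_n^{-1}+g_nyc_n$, and the last term is covered by \eqref{gyc}. By induction, $y$ is a sum of elements $y'f^{(n)}$ and, if $n\geq 2$, elements $y'g_{n-1}y''$, with $y',y''\in\Y_{n-1}$. Finally,
\begin{equation}\label{gyg}
g_n\,y'f^{(n)}\,g_n^{-1}=y'f^{(n+1)},\qquad g_n\,y'g_{n-1}y''\,g_n^{-1}=y'g_{n-1}^{-1}\,g_n\,g_{n-1}y''.
\end{equation}
\end{proof}

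\subsection{}
For $1\le j\le k$ put $\mathfrak m_{k,j}(f):=g_{k-1}\cdots g_jf^{(j)}$, so that $\mathfrak m_{k,k}(f)=f^{(k)}$. The next lemma is an integral form of the inductive bases of \cite{CP,FJL}.

\begin{lemma}\label{basis}
Suppose $\mathfrak a=0$. The products $\mathfrak m_{1,j_1}(f_1)\cdots\mathfrak m_{n,j_n}(f_n)$, where $1\le j_k\le k$ and each $f_k$ is a monomial $t^sb^m$, form an $R$--basis of $\Y_n$.
\end{lemma}

\begin{proof}
Lemma \ref{span} and induction give $\Y_n=\sum_j\Y_{n-1}\mathfrak m_{n,j}(A)$, so the products span.

Suppose that they satisfy a non--trivial linear relation over $\mathbb C[\U^{\pm1}]$, with $\kappa=(\U-\U^{-1})/d$. The algebra is free over this ring, so we may divide by a power of $\U-1$ and assume that the relation stays non--trivial at $\U=1$. There the algebra is the group algebra of $(\Zd\times\mathbb Z)\wr S_n$. The $\mathfrak m_{n,j}(t^sb^m)$ become representatives of the distinct right cosets of $(\Zd\times\mathbb Z)\wr S_{n-1}$, so the products become distinct group elements. This is a contradiction.

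The polynomial ring $\mathbb Z[\kappa]$ embeds in $\mathbb C[\U^{\pm1}]$. So the products form a basis over $\mathbb Z[\kappa]$, and by base change over every $R$.
\end{proof}

\section{The universal Markov trace}

Let $\cP:=\Sym_R(A)$ be the symmetric algebra of the $R$--module $A$. We write $[f]$ for $f\in A$ regarded as an element of degree one of $\cP$. Thus $[f][h]$ is not $[fh]$, and $[1]$ is not the unit of $\cP$. Let $\cP^+$ be the ideal spanned by the homogeneous elements of positive degree. We construct a Markov trace with values in $\cP^+$ and then show that every Markov trace factors through it.

\subsection{}
The following trace is that of \cite{CP,FJL}, with all parameters made into indeterminates, including the value on $1$. We use relative traces, as those papers do. We include the proof because we need arbitrary $R$ and $\mathfrak a$.

\begin{proposition}\label{exist}
There is a Markov trace $\T$ with parameter $z$ and values in $\cP^+$ such that
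\begin{equation}\label{rule}
\T_1(f)=[f],\qquad\T_{n+1}(xf^{(n+1)})=[f]\,\T_n(x)\qquad(x\in\Y_n,\ f\in A).
\end{equation}
Moreover, for each $x\in\Y_n$ there are finitely many $p_i\in\cP$ and $h_i\in A$ such that
\begin{equation}\label{open}
\T_n(xf)=\sum_ip_i\,[h_if]\qquad\text{for all }f\in A.
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $\mathfrak a=0$, and extend scalars from $R$ to $\cP$. By Lemma \ref{basis} there are left $\Y_{n-1}$--linear maps $\tr_n:\Y_n\to\Y_{n-1}$ with
\[
\tr_n(f^{(n)})=[f],\qquad\tr_n(\mathfrak m_{n,j}(f))=z\,\mathfrak m_{n-1,j}(f)\quad(j<n).
\]
Then $\tr_{n+1}(xg_ny)=zxy$ for $x,y\in\Y_n$. So $\tr_{n+1}$ vanishes on $N_n$, and by Lemmas \ref{exchange} and \ref{span} it is a map of $\Y_n$--bimodules. From \eqref{gyg}, Lemma \ref{exchange}(i) and \eqref{gyc} we get, for $y\in\Y_n$,
\begin{equation}\label{reltr}
\tr_{n+1}(g_n^{\pm1}yg_n^{\mp1})=\tr_n(y),\qquad\tr_{n+1}(g_nyg_n)=\tr_n(y)+z\kappa\sum_st_n^{-s}yt_n^s.
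\end{equation}
Put $\T_n:=\tr_1\circ\cdots\circ\tr_n$, with $\T_0$ the identity. The stabilization rule and \eqref{rule} are clear. Formula \eqref{open} holds with $\sum p_ih_i=\tr_2\circ\cdots\circ\tr_n(x)$, and it shows that the values lie in $\cP^+$. We also note that
\begin{equation}\label{hopf}
\T_2(fgf'g)=[f][f']+\zeta z[ff']\qquad(f,f'\in A).
\end{equation}

We prove the trace property by induction, the case $n=1$ being trivial. It is enough to show $\T_{n+1}(Xy)=\T_{n+1}(yX)$ for $y\in\Y_n\cup\{t_{n+1},g_n\}$, and for $X=xg_nx'$ or $X=xf^{(n+1)}$ with $x,x'\in\Y_n$. For $y\in\Y_n$, use the bimodule property and induction. The element $t_{n+1}$ commutes with $xf^{(n+1)}$, and both of its products with $xg_nx'$ have relative trace $zxt_nx'$. For $y=g_n$ there are three cases.

\smallbreak
\noindent$\bullet$ Let $X=xg_nx'$. By \eqref{reltr} and the trace property of $\T_n$, both $\T(Xg_n)$ and $\T(g_nX)$ equal
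\[
\T_{n-1}\big(\tr_n(x)\,\tr_n(x')\big)+z\kappa\sum_s\T_n(xt_n^{-s}x't_n^s).
\]

In the other two cases $X=xf^{(n+1)}$, so that $\T(Xg_n)=z\T_n(xf^{(n)})$.

\smallbreak
\noindent$\bullet$ Let $x=x'g_{n-1}x''$ with $x',x''\in\Y_{n-1}$. Then $g_nX=x'g_{n-1}\cdot g_n(g_{n-1}x''f^{(n)})g_n^{-1}$. By \eqref{reltr},
\[
\tr_n\tr_{n+1}(g_nX)=z\,x'\,\tr_n(g_{n-1}x''f^{(n)})=z\,\tr_n(xf^{(n)}).
\]

\noindent$\bullet$ Let $x=x'(hb)^{(n)}$ with $x'\in\Y_{n-1}$ and $h\in A$. Since $b$ is invertible, this covers the remaining case. We must show that $\tr_n\tr_{n+1}\big(g_n(hb)^{(n)}f^{(n+1)}\big)=z[hbf]$. By \eqref{band}, conjugation by $w=(g_{n-1}\cdots g_1)(g_n\cdots g_2)$ sends $g_1$ to $g_n$ and each $f\in A$ to $f^{(n)}$. Lemma \ref{span} then gives $\tr_n\tr_{n+1}(wZw^{-1})=\T_2(Z)$ for $Z\in\Y_2$. So we may take $n=1$, and also $f=t^rb^m$. By \eqref{conj} and $h^{(2)}g=gh$,
\[
\T_2(g\,hb\,f^{(2)})=\T_2(b\,h^{(2)}fg)=z[hbf]+\T_2\big(b\,(h^{(2)}f-fh^{(2)})\,g\big).
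\]
By \eqref{comm} and the Leibniz rule, $b(h^{(2)}f-fh^{(2)})$ is the image of $Q\cdot(h\otimes1-1\otimes h)\in A\otimes A$ under $p\otimes q\mapsto pgq$, where
\[
Q=\kappa\Big(\sum_st^{r+s}\otimes t^{-s}\Big)\,(b\otimes b)\,\frac{b^m\otimes1-1\otimes b^m}{b\otimes1-1\otimes b}.
\]
The flip of $A\otimes A$ fixes $Q$, so it exchanges $Q(h\otimes1)$ and $Q(1\otimes h)$. Since \eqref{hopf} is symmetric, the last trace above is zero. This completes the proof for $\mathfrak a=0$.

\smallbreak
For general $\mathfrak a$, compose the trace just constructed with the projection onto $\Sym_R(A)$. By \eqref{open} and the trace property, the result vanishes on the two--sided ideal generated by $\mathfrak a$. So it descends to $\Y_n(A)$.
\end{proof}

\subsection{}
The classification rests on an operation which produces new Markov traces from a given one. For a Markov trace $\tau$ and $f\in A$, define
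\[
(\partial_f\tau)_n(x):=\tau_{n+1}(xf^{(n+1)})\qquad(x\in\Y_n).
\]

\begin{lemma}\label{partial}
The family $\partial_f\tau$ is a Markov trace with parameter $z$.
\end{lemma}

\begin{proof}
Let $x,y\in\Y_n$. By Lemma \ref{exchange}(ii), $\tau(xyf^{(n+1)})=\tau(xf^{(n+1)}y)=\tau(yxf^{(n+1)})$. Next, since $g_{n+1}$ commutes with $x$,
\begin{align*}
\tau_{n+2}(xg_nf^{(n+2)})&=\tau_{n+2}(x\,g_{n+1}^{-1}g_ng_{n+1}\,f^{(n+1)})\\
&=\tau_{n+2}(x\,g_ng_{n+1}g_n^{-1}\,f^{(n+1)})=z\,\tau_{n+1}(xf^{(n+1)}).\qedhere
\end{align*}
\end{proof}

We call \emph{moments} of $\tau$ the multilinear maps
\[
\mu^\tau(f_1,\dots,f_n):=\tau_n\big(f_1^{(1)}f_2^{(2)}\cdots f_n^{(n)}\big)\qquad(n\ge1,\ f_i\in A).
\]
Clearly $\mu^{\partial_f\tau}(f_1,\dots,f_n)=\mu^\tau(f_1,\dots,f_n,f)$.

\begin{lemma}\label{moments}
The moments of a Markov trace are symmetric, and they determine the trace.
\end{lemma}

\begin{proof}
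To exchange $f_i$ and $f_{i+1}$, replace $\tau$ by $\partial_{f_{i+2}}\cdots\partial_{f_n}\tau$. This reduces us to exchanging the last two arguments. Let $x\in\Y_{i-1}$ and $f,h\in A$. Using in turn Lemma \ref{exchange}(i), conjugation by $g_i$, and Lemma \ref{exchange}(ii), we obtain
\[
\tau(xf^{(i)}h^{(i+1)})=\tau(xf^{(i)}g_i^{-1}h^{(i)}g_i)=\tau(xf^{(i+1)}h^{(i)})=\tau(xh^{(i)}f^{(i+1)}).
\]

For the second claim, we show by induction on $n$ that $\tau_n=0$ for every Markov trace $\tau$ whose moments all vanish. This is clear for $n=1$. The induction hypothesis applies to $\tau$ and, by Lemma \ref{partial}, to every $\partial_f\tau$. Hence $\tau_{n+1}$ vanishes on $\Y_ng_n\Y_n$ and on $\Y_nA^{(n+1)}$. By Lemma \ref{span}, $\tau_{n+1}=0$.
\end{proof}

\begin{theorem}\label{main}
Let $R$, $\kappa$, $z$, $d$ and $\mathfrak a$ be arbitrary, and let $M$ be an $R$--module. The map $\phi\mapsto\phi\circ\T$ is a bijection from ${\rm Hom}_R(\cP^+,M)$ onto the set of Markov traces on $\{\Y_n(A)\}_{n\ge1}$ with parameter $z$ and values in $M$. Its inverse is given by
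\begin{equation}\label{inverse}
\phi([f_1]\cdots[f_n])=\tau_n\big(f_1^{(1)}\cdots f_n^{(n)}\big).
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{exist}, $\phi\circ\T$ is a Markov trace with moments $\phi([f_1]\cdots[f_n])$. So it determines $\phi$. Conversely, let $\tau$ be a Markov trace. Its moments are symmetric, so \eqref{inverse} defines a linear map $\phi$ on $\cP^+$. The traces $\tau$ and $\phi\circ\T$ have the same moments, so they are equal by Lemma \ref{moments}.
\end{proof}

\begin{corollary}\label{compatible}
The compatible Markov traces with parameter $z$ and values in $M$ correspond bijectively to the linear maps $\cP/([1]-1)\to M$. For $\YB$, the ring $\cP/([1]-1)$ is the polynomial ring
\[
R[x_1,\dots,x_{d-1},y_0,\dots,y_{d-1}],\qquad x_k:=[t^k],\quad y_k:=[bt^k].
\]
\end{corollary}

\begin{proof}
We have $\T_{n+1}(x)=[1]\T_n(x)$, and the values of $\T$ span $\cP^+$. So $\phi\circ\T$ is compatible if and only if $\phi$ vanishes on $([1]-1)\cP^+$. The ideals $\cP^+$ and $([1]-1)$ are comaximal, whence $\cP^+/([1]-1)\cP^+\cong\cP/([1]-1)$. For $\YB$, the module $A$ is free on the $t^k$ and the $bt^k$.
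\end{proof}

\begin{remark}
By \eqref{rule}, the traces of \cite[Theorem 3]{FJL} correspond to evaluations of this polynomial ring at points. They do not span the space of compatible traces. Indeed, for a finite linear combination of evaluations the sequence $\tau_n(b_1\cdots b_n)=\phi(y_0^n)$ satisfies a linear recurrence, whereas by Corollary \ref{compatible} this sequence can be prescribed freely.
\end{remark}

\section{Two--sided traces and the ${\rm E}$-- and ${\rm F}$--systems}

We now determine which Markov traces satisfy the negative stabilization rule. Fix $z'\in R$, and let $\mathcal E\subseteq\cP^+$ be the ideal of $\cP$ generated by the elements
\[
r(f):=(z-z')[f]-\kappa\sum_s[t^{-s}][ft^s]\qquad(f\in A).
\]

\begin{theorem}\label{twosided}
Let $R$, $\kappa$, $z$, $z'$, $d$ and $\mathfrak a$ be arbitrary. The Markov trace $\phi\circ\T$ is two--sided with second parameter $z'$ if and only if $\phi(\mathcal E)=0$. Hence these traces correspond bijectively to the linear maps $\cP^+/\mathcal E\to M$.
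\end{theorem}

\begin{proof}
For $x\in\Y_n$ put $D(x):=\T_{n+1}(xg_n^{-1})-z'\T_n(x)$. We must show that the $R$--span of all the $D(x)$ is $\mathcal E$. From $g_n^{-1}=g_n-c_n$ and \eqref{rule},
\[
D(x)=(z-z')\T_n(x)-\kappa\sum_s[t^{-s}]\,\T_n(xt_n^s).
\]
In particular $D(f_1^{(1)}\cdots f_n^{(n)})=[f_1]\cdots[f_{n-1}]\,r(f_n)$, and these elements span $\mathcal E$. For general $x$, put $w=g_{n-1}\cdots g_1$ and apply \eqref{open} to $w^{-1}xw$. We get
\[
\T_n(xt_n^s)=\T_n(w^{-1}xw\,t^s)=\sum_ip_i[h_it^s]\qquad\text{for all }s.
\]
Therefore $D(x)=\sum_ip_i\,r(h_i)\in\mathcal E$.
\end{proof}

\begin{remark}
Take $\YB$ and set $[1]=1$. In the notation of \cite[Section 6]{FJL}, the equation $r(1)=0$ reads $z-z'=\zeta E^{(0)}$. The equations $r(t^k)=0$ and $r(bt^k)=0$ are then $\zeta$ times the ${\rm E}$--system and the ${\rm F}$--system. So \cite[Theorem 4]{FJL} is the sufficiency statement of Theorem \ref{twosided} for evaluations at points.
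\end{remark}

If $R$ is a $\mathbb C$--algebra, then $A=\bigoplus_aA_a$, where $A_a:=A\pi_a\cong A/(t-\omega^a)$ is a quotient of $R[b^{\pm1}]$. Accordingly $\cP=\bigotimes_a\Sym(A_a)$.

\begin{corollary}\label{decomp}
Let $R$ be a $\mathbb C$--algebra in which $\zeta$ and $z-z'$ are invertible, and put $\delta:=(z-z')/\zeta$. Then
\[
\cP^+/\mathcal E\;\cong\bigoplus_{\emptyset\ne S\subseteq\Zd}\cP_S,\qquad\text{where}\quad\cP_S:=\bigotimes_{a\in S}\Sym(A_a)/([\pi_a]-\delta).
\]
The projection to $\cP_S$ is the algebra map which sets $[\pi_a]=\delta$ for $a\in S$, and $[f]=0$ for $f\in A_a$ with $a\notin S$.
\end{corollary}

\begin{proof}
For $f\in A_a$ we have $r(f)=\zeta(\delta-[\pi_a])[f]$. The ideals $([\pi_a]-\delta)$ and $\Sym^+(A_a)$ of $\Sym(A_a)$ are comaximal. By the Chinese remainder theorem,
\[
\cP/\mathcal E\cong\bigotimes_a\Big(R\times\Sym(A_a)/([\pi_a]-\delta)\Big)=\prod_{S\subseteq\Zd}\cP_S .
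\]
The factor with $S=\emptyset$ is $\cP/\cP^+$.
\end{proof}

\begin{remark}
For $\YB$ the ring $\cP_S$ is a polynomial ring in $|S|$ variables, and for $\Y(d,m,n)$ it is a polynomial ring in $(m-1)|S|$ variables. For $m=1$ we recover the dimension $2^d-1$ found in \cite{JP}. For $d=1$ and $\mathfrak a=0$ we recover the polynomial ring of \cite{HK,Tu}.
\end{remark}

\section{Knot and link invariants}

In this section we reduce the values of $\T$ on braids to the case $d=1$. For the Yokonuma--Hecke algebra of type $\mathtt A$, formulas of this kind are due to Poulain d'Andecy and Wagner \cite{PW}, who also indicate the affine analogue, and to Lickorish \cite[Appendix]{CJKL}. Here the formula follows from Lemma \ref{moments}.

\subsection{}
Let $R$ be a $\mathbb C$--algebra. For $\chi\in(\Zd)^n$ put $\pi_\chi:=\pi_{\chi_1}^{(1)}\cdots\pi_{\chi_n}^{(n)}$, a polynomial in $t_1,\dots,t_n$. The elements $\pi_\chi\beta$, with $\beta\in\widetilde W_n$, form a basis of $R[\mathcal F^{\mathtt B}_{d,n}]$. We view $\pi_\chi\beta$ as the braid $\beta$ with its $j$th strand colored $\chi_j$. The product of two colored braids is their concatenation if the colors match, and zero otherwise. Call $\pi_\chi\beta$ \emph{closed} if its final sequence of colors is again $\chi$, that is, if $\chi$ is a coloring of the components of $\widehat\beta$. Let $\beta_{\chi,a}$ be the braid of type $\mathtt B$ formed by the strands of color $a$.

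Denote by $\T^a$ the trace of Proposition \ref{exist} for $d=1$, with $A_a$ and $\zeta$ in place of $A$ and $\kappa$. Its values lie in $\Sym(A_a)\subseteq\cP$. We give it the value $1$ on the braid with no strands.

\begin{proposition}\label{colors}
If $\pi_\chi\beta$ is closed, then $\T(\pi_\chi\beta)=\prod_a\T^a(\beta_{\chi,a})$. Otherwise $\T(\pi_\chi\beta)=0$.
\end{proposition}

\begin{proof}
Define linear maps $\tau_n$ on $R[\mathcal F^{\mathtt B}_{d,n}]$ by the stated formula. Deleting strands respects concatenation and each $\T^a$ is a trace, so $\tau_n$ is a trace.

To see that $\tau_n$ descends to $\Y_n$, let $\alpha$ be a colored braid. If the strands ending at positions $i$ and $i+1$ have different colors, then $\alpha e_i=0$, and $\alpha\sigma_i$ and $\alpha\sigma_i^{-1}$ have the same final colors and the same monochrome subbraids. If they have the same color, then $\alpha e_i=\alpha$, and the quadratic relation applies within that color. In both cases $\tau_n(\alpha(\sigma_i-\sigma_i^{-1}-\zeta e_i))=0$. Next, let $f(t,b)\in\mathfrak a$, and let $a$ be the color ending at position $1$. Right multiplication by $f$ multiplies the subbraid of color $a$ by $f(\omega^a,b)$, which is zero in $A_a$. So $\tau_n(\alpha f)=0$.

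In $\Y_{n+1}$ we have $\pi_\chi\beta g_n=\sum_a\pi_{(\chi,a)}\beta g_n$. A summand is closed exactly when $\pi_\chi\beta$ is closed and $a=\chi_n$. In that case the subbraid of color $a$ is positively stabilized and the others are unchanged. So $\tau$ is a Markov trace with parameter $z$. Finally, the monochrome subbraids of $\rho_1^{k_1}\cdots\rho_n^{k_n}$ are again of this form, so
\[
\tau_n(\pi_\chi\rho_1^{k_1}\cdots\rho_n^{k_n})=\prod_j[b^{k_j}\pi_{\chi_j}].
\]
Thus $\tau$ and $\T$ have the same moments, and $\tau=\T$.
\end{proof}

A Markov trace with $z=1$ is unchanged by conjugation and by positive stabilization, which are the moves of transverse link theory; cf.\ \cite{CJaKL}. For the Yokonuma--Hecke algebras, the authors of \cite{PTW} expected such traces to see only classical data. This holds for all the algebras $\Y_n(A)$. Define the \emph{self--linking number} of the closure of $\beta\in\widetilde W_n$ to be $\wri(\beta)-n$, and that of a sublink by using the corresponding subbraid.

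\begin{corollary}
Let $\tau$ be a Markov trace with parameter $1$, with $R$ and $\mathfrak a$ arbitrary. Suppose that the closures of two framed braids are related by an isotopy of $ST$ under which corresponding components have the same framing and the same self--linking number. Then $\tau$ takes the same value on the two braids.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and base change, it is enough to treat $\T$ for $\mathfrak a=0$ over the polynomial ring $\mathbb Z[\kappa]$. As $\cP$ is then free, we may work over $\mathbb C[\kappa]$. We have
\[
t_1^{k_1}\cdots t_n^{k_n}\beta=\sum_\chi\omega^{\sum_jk_j\chi_j}\,\pi_\chi\beta ,
\]
and the coefficient of a closed term depends only on the colors and framings of the components. Corresponding sublinks have equal self--linking numbers, because linking numbers are preserved. So Proposition \ref{colors} reduces us to $d=1$. There $\T_{n+1}(xg_n^{-1})=(1-\zeta[1])\T_n(x)$. Hence $(1-\zeta[1])^{(\wri(\beta)-n)/2}\,\T_n(\beta)$, computed in a field containing $\cP$ and a square root of $1-\zeta[1]$, is an isotopy invariant of $\widehat\beta$. The claim follows.
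\end{proof}

\subsection{}\label{setup}
From now on $\zeta=\U-\U^{-1}$ and $\mathbb F=\mathbb C(\U,\sqrt\lambda)$, where $\U$ and $\lambda$ are indeterminates. We take
\[
z=1,\qquad z'=\lambda,\qquad\delta=(1-\lambda)/\zeta,\qquad A_a=R[b]/(b^2-\eps_ab-1),
\]
where $R$ is an $\mathbb F$--algebra and $\eps_a\in R$. Then $\cP_S$ is the polynomial ring in the variables $\eta_a:=[b\pi_a]$, $a\in S$. Let $\T_S$ be the composite of $\T$ with the projection to $\cP_S$. By Theorem \ref{twosided},
\[
I_S(\widehat\beta):=(\sqrt\lambda)^{\wri(\beta)-n}\,\T_S(\beta)\qquad(\beta\in\mathcal F^{\mathtt B}_{d,n})
\]
is an invariant of framed links in $ST$. Over $R=\mathbb F(\V)$ there are two cases of interest:
\begin{equation}\label{two}
\begin{array}{lll}
\X_S:=I_S&\text{for }\eps_0=\V-\V^{-1}\text{ and }\eps_a=0\ (a\ne0)&\text{(the algebra $\YB$)},\\[2pt]
\Gamma_S:=I_S&\text{for }\eps_a=\V-\V^{-1}\ (\text{all }a)&\text{(the algebra $\Y(d,2,n)$)}.
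\end{array}
\end{equation}

Up to normalization, these are the invariants $\X^{\mathtt B}_S$ and $\Gamma_2$ of \cite[Section 7]{FJL}. Indeed, the trace ${\rm Tr}$ used there has a parameter $z_0$ and
\[
x_k=|S|^{-1}\sum_{a\in S}\omega^{ak},\qquad y_k=\sum_{a\in S}\alpha_a\omega^{ak},
\]
where the $\alpha_a$ are free. Put $\lambda=1-\zeta/(z_0|S|)$ and $\eta_a=\alpha_a/z_0$. Then $(z_0^{-n}{\rm Tr}_n)_n$ is a Markov trace with parameter $1$ and with the moments of $\T_S$, so it equals $\T_S$. Hence $\X_S^{\mathtt B}=z_0\sqrt\lambda\,\X_S$, and likewise $\Gamma_2=z_0\sqrt\lambda\,\Gamma_S$. Keeping the $\eta_a$ as indeterminates amounts to using all solutions of the ${\rm F}$--system at once. By Corollary \ref{decomp}, every two--sided Markov trace with parameters $1,\lambda$ on either algebra gives an invariant determined by the corresponding family \eqref{two}.

Let $V(L;\eps,\eta)\in\mathbb F[\eps,\eta]$ be the invariant $I_{\{0\}}$ for $d=1$ and $R=\mathbb F[\eps]$. This is the invariant of \cite{GL}; we put $V(\emptyset)=1$. For a classical link $L$, that is, one with all framings zero, Proposition \ref{colors} gives
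\begin{equation}\label{sublinks}
I_S(L)=\sum_\chi\lambda^{\ell(\chi)}\prod_{a\in S}V(L_{\chi,a};\eps_a,\eta_a).
\end{equation}
Here $\chi$ runs over the colorings of the components of $L$ by $S$, $L_{\chi,a}$ is the sublink of color $a$, and $\ell(\chi)$ is the sum of the linking numbers of the unordered pairs of components with different colors.

\section{Comparison of the invariants}

We keep the notation of Subsection \ref{setup}. By \eqref{sublinks}, $\X_{\{0\}}=\Gamma_{\{0\}}$, and if $0\notin S$ then $\X_S$ is $\Gamma_S$ at $\V=1$. So the case to decide is $0\in S$, $|S|\ge2$. We first evaluate the trace on a family of braids with two strands, and then use it on two pairs of braids with three strands.

\subsection{}
For $a\in S$ and $k\in\mathbb Z$, let $\langle k\rangle_a\in\cP_S$ be the image of $[b^k\pi_a]$. Let $\{k\}_a$ be the coefficient of $b$ when $b^k$ is written in the basis $1,b$ of $A_a$. Omitting the index $a$, we have
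\[
\{0\}=0,\qquad\{\pm1\}=1,\qquad\{\pm2\}=\pm\eps,\qquad\{\pm3\}=1+\eps^2,
\]
and, since $b-b^{-1}=\eps$,
\begin{equation}\label{values}
\langle0\rangle=\delta,\qquad\langle1\rangle-\langle-1\rangle=\eps\delta,\qquad\langle4\rangle-\langle-4\rangle=\eps(\eps^2+2)(2\eta-\eps\delta).
\end{equation}
We regard the values of $\T^a$ in $\cP_S$, and we put
\[
\theta_a:=\zeta^2(\delta^2+\eps_a\delta\eta_a-\eta_a^2).
\]

\begin{lemma}\label{borromean}
For all integers $i,j,k,l$,
\[
\T^a(\rho_1^i\rho_2^j\rho_1^k\rho_2^l)=\langle i+k\rangle_a\langle j+l\rangle_a+\theta_a\{i\}_a\{j\}_a\{k\}_a\{l\}_a .
\]
\end{lemma}

\begin{proof}
We omit the index $a$. The expression $\T(hf^{(2)}h'f'^{(2)})-[hh'][ff']$ is multilinear in $h,f,h',f'\in A_a$. By the trace property and \eqref{rule}, it vanishes when any one argument is $1$. So it is a constant $\theta$ times the product of the four coefficients of $b$.

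To find $\theta$, take $(i,j,k,l)=(-1,-1,1,1)$. By \eqref{comm},
\[
bb_2b^{-1}=b_2+\zeta(gb-bg),\qquad b_2^{-1}b=bb_2^{-1}+\zeta(b^{-1}gb-g).
\]
The first identity gives $\theta=\zeta\T(b_2^{-1}gb)-\zeta\T(b_2^{-1}bg)$. Since $b_2^{-1}g=gb^{-1}$, we have $\T(b_2^{-1}gb)=\T(bb_2^{-1}g)=\delta$. The second identity and \eqref{hopf} now give
\[
\theta=\zeta^2\big(\T(g^2)-\T(b^{-1}gbg)\big)=\zeta^2\big(\delta^2-\langle1\rangle\langle-1\rangle\big)=\zeta^2(\delta^2+\eps\delta\eta-\eta^2).\qedhere
\]
\end{proof}

We shall also use the braid version of \eqref{conj}:
\begin{equation}\label{braidconj}
\sigma_1^{-1}\rho_1^k\sigma_1=\rho_1\rho_2^k\rho_1^{-1}.
\end{equation}

\subsection{\it A pair of links with three components}
The first construction uses a symmetry of order three, in the spirit of the rotors of \cite{APR}. In $\widetilde W_3$ put
\[
U:=\sigma_1\rho_1^{-1}\sigma_1^{-2}\sigma_2,\qquad\gamma(k_1,k_2,k_3):=\rho_1^{k_1}U\rho_1^{k_2}U\rho_1^{k_3}U .
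\]
The permutation of $U$ is a $3$--cycle, so the braids $\gamma(k_1,k_2,k_3)$ are pure. They all have the same value of $\wri$.

\begin{proposition}\label{three}
For every $S$,
\[
\T_S(\gamma(0,1,2))-\T_S(\gamma(0,2,1))=\delta\sum_{\substack{a,a'\in S\\ a\ne a'}}\theta_a\,\eps_a(\eps_a-\eps_{a'}).
\]
\end{proposition}

\begin{proof}
Deleting the third, second or first strand of $U$ leaves $\sigma_1\rho_1^{-1}\sigma_1^{-2}$, $\sigma_1$ or $\rho_1^{-1}$, respectively. The third strand of $\gamma(k_1,k_2,k_3)$ enters the three copies of $U$ in positions $3,2,1$. Deleting it therefore leaves, by \eqref{braidconj},
\[
\rho_1^{k_1}\sigma_1\rho_1^{-1}\sigma_1^{-2}\rho_1^{k_2}\sigma_1\rho_1^{-1}=\rho_1^{k_1}\rho_2^{-1}\rho_1\rho_2^{k_2}\rho_1^{-2}.
\]
The third strand alone is $\rho_1^{k_3-1}$. By Proposition \ref{colors} and Lemma \ref{borromean}, the coloring $(a,a,a')$ with $a\ne a'$ contributes
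\begin{equation}\label{contrib}
\big(\langle k_1-1\rangle_a\langle k_2-1\rangle_a+\theta_a\{k_1-2\}_a\{k_2\}_a\big)\,\langle k_3-1\rangle_{a'} .
\end{equation}
Conjugation by $\rho_1^{k_1}U$ permutes the strands and the $k_i$ cyclically. So the other colorings with two colors contribute the expressions obtained from \eqref{contrib} by permuting $k_1,k_2,k_3$ cyclically.

The colorings with three colors, and the terms of \eqref{contrib} without $\theta_a$, give a total which is symmetric in $k_1,k_2,k_3$. They cancel in the difference. So do the colorings with one color, because $b^2=1+\eps_ab$ gives
\[
\T^a(\gamma(0,1,2))-\T^a(\gamma(0,2,1))=\T^a(\gamma(0,1,0))-\T^a(\gamma(0,0,1)),
\]
and the last two braids are conjugate. For given $a\ne a'$, the remaining terms are $\theta_a\eps_a(\langle-1\rangle_{a'}-\langle1\rangle_{a'})$ for $\gamma(0,1,2)$, and $-\theta_a\eps_a^2\langle0\rangle_{a'}$ for $\gamma(0,2,1)$. Now apply \eqref{values}.
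\end{proof}

\subsection{\it A pair of links with two components}
The second construction transfers a twist from one band to another, an idea which goes back to Kanenobu \cite{Ka}. Put $X:=\rho_1^3\sigma_1\rho_1^{-1}$ and $X':=\rho_1^{-1}\sigma_1\rho_1^3$, and
\[
\Pi_r:=X\sigma_1^{-r}X^{-1}\sigma_1,\qquad\Pi'_r:=X'\sigma_1^{-r}X'^{-1}\sigma_1,\qquad\beta_{r,r'}:=\Pi_r\,\sigma_2\Pi'_{r'}\sigma_2^{-1}\in\widetilde W_3 .
\]
The permutations of $\beta_{2,1}$ and $\beta_{1,2}$ are transpositions, so both closures have two components. Moreover $\wri(\beta_{2,1})=\wri(\beta_{1,2})$.

\begin{proposition}\label{twocomp}
Put $\xi_a:=\theta_a\eps_a^2(1+\eps_a^2)$. For every $S$,
\[
\T_S(\beta_{2,1})-\T_S(\beta_{1,2})=\zeta\sum_{\substack{a,a'\in S\\ a\ne a'}}\xi_a\,\eps_{a'}(\eps_{a'}^2+2)(2\eta_{a'}-\eps_{a'}\delta).
\]
\end{proposition}

\begin{proof}
By \eqref{braidconj},
\[
\Pi_1=\rho_1^3\rho_2^{-1}\rho_1^2\rho_2^{-3}\rho_1^{-1},\qquad\Pi_1'=\rho_1^{-1}\rho_2^3\rho_1^{-2}\rho_2\rho_1^{-1}.
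\]
Proposition \ref{colors} and Lemma \ref{borromean} give
\begin{equation}\label{equal}
\T_S(\Pi_1)=\sum_{a,a'\in S}\langle4\rangle_a\langle-4\rangle_{a'}+\sum_{a\in S}\xi_a=\T_S(\Pi_1'),
\end{equation}
where $\Pi_1$ and $\Pi_1'$ are taken on two strands.

The element $e_1$ is central in $\Y_2$, and $g_1^{-2}=1-\zeta e_1g_1^{-1}$. So $\Pi_2=g_1-\zeta e_1\Pi_1$ and $\Pi_2'=g_1-\zeta e_1\Pi_1'$ in $\Y_2$. Put $e_{13}:=g_2e_1g_2^{-1}$, which commutes with pure braids. Using $g_2^{\mp1}g_1g_2^{\pm1}=g_1^{\pm1}g_2g_1^{\mp1}$ and \eqref{contract}, we find
\[
\T_S(\beta_{2,1})=\T_S(\Pi_1')-\zeta\T_S(e_1\beta_{1,1}),\qquad\T_S(\beta_{1,2})=\T_S(\Pi_1)-\zeta\T_S(e_{13}\beta_{1,1}).
\]
By \eqref{equal}, the required difference is
\[
\zeta\,\T_S\big((e_{13}-e_1)\beta_{1,1}\big),\qquad\text{and}\qquad e_{13}-e_1=\sum_{a\ne a'}\big(\pi_{(a,a',a)}-\pi_{(a,a,a')}\big).
\]
In the pure braid $\beta_{1,1}$, strands $1$ and $3$ form $\rho_1^4\Pi_1'$, and strand $2$ alone is $\rho_1^{-4}$. Strands $1$ and $2$ form $\Pi_1\rho_1^{-4}$, and strand $3$ alone is $\rho_1^4$. By Lemma \ref{borromean},
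\[
\T^a(\rho_1^4\Pi_1')=\delta\langle4\rangle_a-\xi_a,\qquad\T^a(\Pi_1\rho_1^{-4})=\delta\langle-4\rangle_a-\xi_a .
\]
By Proposition \ref{colors}, the difference is therefore
\[
\zeta\sum_{\substack{a,a'\in S\\ a\ne a'}}\Big(\big(\delta\langle4\rangle_a-\xi_a\big)\langle-4\rangle_{a'}-\big(\delta\langle-4\rangle_a-\xi_a\big)\langle4\rangle_{a'}\Big).
\]
The terms without $\xi_a$ cancel on exchanging $a$ and $a'$. Now apply \eqref{values}.
\end{proof}

\subsection{}
We can now answer the question left open in \cite{FJL}. For fixed $d$, write $\X$ and $\Gamma$ for the families $(\X_S)$ and $(\Gamma_S)$, where $S$ runs over the non--empty subsets of $\Zd$.

\begin{theorem}\label{compare}
Let $d\ge2$, and consider classical oriented links in $ST$ with $N$ components.
\begin{enumerate}
\item[(i)] For $N=1$, the families $\X$ and $\Gamma$ distinguish the same pairs.
\item[(ii)] For $N=2$, every pair distinguished by $\X$ is distinguished by $\Gamma$.
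\item[(iii)] For each $N\ge2$ there is a pair which no $\X_S$ distinguishes, and which every $\Gamma_S$ with $|S|\ge2$ distinguishes.
\item[(iv)] For each $N\ge3$ there is a pair which no $\Gamma_S$ distinguishes, and which every $\X_S$ with $0\in S$ and $|S|\ge2$ distinguishes.
\end{enumerate}
The pairs in {\rm(iii)} and {\rm(iv)} do not depend on $d$. In particular, if $0\in S$ and $|S|\ge2$, then neither of $\X_S$ and $\Gamma_S$ determines the other.
\end{theorem}

\begin{proof}
Put $\eps=\V-\V^{-1}$. It is transcendental over $\mathbb F$, so $\X_{\{0\}}=\Gamma_{\{0\}}$ is equivalent to the polynomial $V$. By \eqref{sublinks}, on knots $V$ determines every $I_S$. This proves (i).

\smallbreak
For (ii) we first record two specializations. Let $K$ be a knot with winding number $w(K)$, and let $\nu\in\{\V,-\V^{-1}\}$ be a root of $b^2-\eps b-1$. For $d=1$ and $\eta=\delta\nu$, the linear form $[\,\cdot\,]$ factors through $A/(b-\nu)$. By Lemma \ref{moments}, the trace then factors through the Hecke algebra of type $\mathtt A$, with $b\mapsto\nu$. Hence
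\begin{equation}\label{homfly}
V(K;\eps,\delta\nu)=\nu^{w(K)}P(K),
\end{equation}
where $P(K)\in\mathbb F$ is the unreduced Homflypt polynomial of $K$ in $S^3$. It is non--zero, since the Conway polynomial of a knot is non--zero. In particular $V(K)\ne0$.

Now suppose that $\Gamma$ agrees on $L=K_1\cup K_2$ and $L'=K_1'\cup K_2'$, whose linking numbers are $\ell$ and $\ell'$. Taking $S=\{0\}$ gives $V(L)=V(L')$. Regard $V_i:=V(K_i)$ and $V_i':=V(K_i')$ as vectors of the $\mathbb F(\V)$--space $W=\mathbb F(\V)[\eta]$. Taking $S=\{0,1\}$ in \eqref{sublinks} gives
\[
\lambda^\ell(V_1\otimes V_2+V_2\otimes V_1)=\lambda^{\ell'}(V_1'\otimes V_2'+V_2'\otimes V_1')\quad\text{in }W\otimes W .
\]
By unique factorization in $\Sym(W)$, after renumbering we have $V_i'=q_iV_i$, with $q_i\in\mathbb F(\V)$ and $\lambda^{\ell'}q_1q_2=\lambda^\ell$. Put $k=w(K_i')-w(K_i)$. By \eqref{homfly},
\[
q_i=\V^kP(K_i')/P(K_i)=(-\V^{-1})^kP(K_i')/P(K_i).
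\]
So $k=0$ and $q_i\in\mathbb F$. Thus $V_i'=q_iV_i$ holds in $\mathbb F[\eps,\eta]$ with $q_i$ independent of $\eps$. By \eqref{sublinks}, $I_S(L)=I_S(L')$ for every $S$ and every choice of the $\eps_a$. This proves (ii).

\smallbreak
For (iii) with $N=2$, take the closures of $\beta_{2,1}$ and $\beta_{1,2}$. Every term in Proposition \ref{twocomp} is divisible by $\eps_a\eps_{a'}$ with $a\ne a'$, so the sum vanishes for $\X_S$. For $\Gamma_S$, the coefficient of $\eta_a^2\eta_{a'}$ in the difference is $-2\zeta^3\eps^3(1+\eps^2)(2+\eps^2)\ne0$.

\smallbreak
For (iv) with $N=3$, take the closures of $\gamma(0,1,2)$ and $\gamma(0,2,1)$. The difference in Proposition \ref{three} vanishes for $\Gamma_S$, since all $\eps_a$ are equal. For $\X_S$ with $0\in S$ it equals $(|S|-1)\,\delta\,\eps^2\theta_0$, which is non--zero if $|S|\ge2$.

\smallbreak
Finally, adding a trivial strand adds one component and multiplies $I_S$ by the non--zero constant $|S|\delta/\sqrt\lambda$. This gives (iii) and (iv) for all larger $N$.
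\end{proof}

\end{document}
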